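\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Hb{\mathbb H}
\def\cL{\mathcal L}
\def\cc{\mathfrak c}
\def\DF{{\rm DF}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}

\begin{document}

\title[Worm domains with Heisenberg holonomy]{Worm domains with Heisenberg holonomy and Stein neighborhood bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The closure of a worm domain has a Stein neighborhood basis exactly when the Diederich--Forn\ae ss index $\DF$ exceeds $1/2$, and the Steinness index $S$ is then given by $1/\DF+1/S=2$. We show that neither statement extends to general smoothly bounded pseudoconvex domains. For every $n\ge2$ we construct domains in $\C^n$ with no Stein neighborhood basis and with $\DF$ arbitrarily close to $n/(n+1)$, and domains with $1/\DF+1/S$ arbitrarily close to $1+1/n$. The examples are modelled on flat bundles of Siegel domains. Among all domains with such a model, we prove that $n/(n+1)$ is the exact threshold.
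\end{abstract}

\maketitle

\section{Introduction}
A smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$ can always be approximated from inside by the sublevel sets of a bounded strictly plurisubharmonic function $-(-\rho)^\eta$, where $\rho$ is a defining function \cite{DF1}. Approximation from outside may be impossible. The closure of a sufficiently twisted worm domain has no \emph{Stein neighborhood basis}, that is, no fundamental system of pseudoconvex neighborhoods \cite{DF2,BF}. This paper concerns the problem of how good the inner approximation must be in order to force the outer one.

\smallskip
Two numbers measure these approximations. The \emph{Diederich--Forn\ae ss index} $\DF(\Omega)$ is the supremum of the $\eta\in(0,1)$ such that, for some smooth defining function $\rho$, the function $-(-\rho)^\eta$ is strictly plurisubharmonic in $\Omega$ near $b\Omega$. (Requiring this on all of $\Omega$ gives the same number.) The \emph{Steinness index} $S(\Omega)\in[1,\infty]$ of Yum \cite{Y1} is the infimum of the $\gamma>1$ such that some $\rho^\gamma$ is strictly plurisubharmonic outside $\overline\Omega$ near $b\Omega$. If $S(\Omega)<\infty$, then $\overline\Omega$ has a Stein neighborhood basis.

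Liu \cite{L1} computed the first index on the worm domains. Yum \cite[Theorem~1.1]{Y1} then proved that for a worm domain
\begin{equation}\label{worm1}
\DF(\Omega)>\tfrac12\iff S(\Omega)<\infty\iff \overline\Omega\text{ has a Stein neighborhood basis},
\end{equation}
and that, when these conditions hold,
\begin{equation}\label{worm2}
\frac1{\DF(\Omega)}+\frac1{S(\Omega)}=2 .
\end{equation}
For general domains, each index is expressed by a differential inequality on the weakly pseudoconvex set \cite{L1,Y2,AY}; see also \cite{L2}. Abdulsahib and Harrington \cite{AH} showed that index one gives a Stein neighborhood basis for a class of Hartogs domains. These works leave open whether \eqref{worm1} and \eqref{worm2} hold in general, and we have found no counterexample to either in the literature. We show that both fail, already in $\C^2$.

\begin{thm}\label{thm:main}
For every $n\ge2$ and every $\eta<\frac n{n+1}$ there is a smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$ with $\DF(\Omega)>\eta$ whose closure has no Stein neighborhood basis. In fact, some non-empty open set disjoint from $\overline\Omega$ lies in every pseudoconvex neighborhood of $\overline\Omega$.
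\end{thm}

Thus no condition $\DF>\eta$, with $\eta<1$ independent of the dimension, guarantees a Stein neighborhood basis.

Our domains are \emph{of flat type} (Definition~\ref{d:flat}): along the weakly pseudoconvex set, they agree to infinite order with a flat bundle of Siegel domains over a Riemann surface. Both of their indices can be determined to any accuracy.

\begin{thm}\label{thm:precise}
Let $n\ge2$, $a>0$ and $\varepsilon>0$. There is a domain $\Omega\Subset\C^n$ of flat type with the following properties.
\begin{enumerate}
\item[\rm (a)] $\big|\DF(\Omega)-\frac{a+n-1}{a+n}\big|<\varepsilon$.
\item[\rm (b)] If $a>1$, then $\big|S(\Omega)-\frac a{a-1}\big|<\varepsilon$.
\item[\rm (c)] If $a<1$, then some non-empty open set disjoint from $\overline\Omega$ lies in every pseudoconvex neighborhood of $\overline\Omega$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:identity}
For every $n\ge 2$ there are smoothly bounded pseudoconvex domains in $\C^n$ with $S<\infty$ for which $1/\DF+1/S$ is arbitrarily close to $1+1/n$.
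\end{cor}

Within this class of domains the constants are optimal.

\begin{thm}\label{thm:sharp}
Let $\Omega\Subset\C^n$ be of flat type, with $\DF(\Omega)>\frac n{n+1}$. Then $S(\Omega)<\infty$, so that $\overline\Omega$ has a Stein neighborhood basis. Moreover, reading $1/0$ as $+\infty$,
\[ \frac{S(\Omega)}{S(\Omega)-1}\ \ge\ \frac{\DF(\Omega)}{1-\DF(\Omega)}-(n-1). \]
\end{thm}

The proofs rest on one observation. Both indices ask for positive superharmonic functions on the complex curves in the boundary, transforming by a power of the dilation factor of the holonomy. The power is negative for $\DF$ and positive for $S$. On a worm domain the two problems are mirror images, which explains \eqref{worm2}. We break this symmetry by adding Heisenberg translations to the holonomy. Paths with contracting holonomy still remain in the weakly pseudoconvex set, but most paths with expanding holonomy now leave it. If the translations are equidistributed, the critical power on the side of $\DF$ increases by $n-1$, the exponent with which dilations act on Haar measure.

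Several ingredients come from earlier work. The closing up of the model and the use of the continuity principle follow \cite{DF2,BF}. The separation argument behind Theorem~\ref{thm:sharp} is that of Sullivan \cite{Su} and Harvey--Lawson \cite{HL}, with multiplicative weights as in \cite{AD}. For $n=2$ our holonomy maps are those of a Hirsch foliation \cite{Hi}. The equidistribution comes from a dense row of punctures, which acts much as Aharonov--Bohm fluxes do in \cite{LW}.

\smallskip
We prove Theorem~\ref{thm:sharp} only for domains of flat type, and we do not address the following.

\begin{quest}
Does $\DF(\Omega)>\frac n{n+1}$ imply $S(\Omega)<\infty$ for all smoothly bounded pseudoconvex domains in $\C^n$ and all $n$?
\end{quest}

Section~\ref{s:flat} introduces domains of flat type and translates the two indices into statements about weighted functions. Section~\ref{s:obstructions} studies the obstructions to such functions and proves Theorem~\ref{thm:sharp}. Section~\ref{s:examples} constructs the examples and proves the remaining results.

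\section{Flat bundles and weighted superharmonic functions}\label{s:flat}

Write $p=(\zeta,w)\in\C^{n-2}\times\C$, and put
\[ r(p)=|\zeta|^2-\Im w,\qquad \Hb=\{r=0\}. \]
With the coordinates $(\zeta,\Re w)$, the hypersurface $\Hb$ is the Heisenberg group. Its element $(b,c)\in\C^{n-2}\times\R$ acts on $\C^{n-1}$ by the translation
\[ (\zeta,w)\mapsto\big(\zeta+b,\ w+c+2i\langle\zeta,b\rangle+i|b|^2\big), \]
and the group law is
\begin{equation}\label{law}
(b,c)(b',c')=\big(b+b',\ c+c'-2\,\Im\langle b',b\rangle\big).
\end{equation}
For $n=2$ the variable $\zeta$ is absent and $\Hb=\R$.

A \emph{similarity} is a composition of translations, unitary maps in $\zeta$, and dilations $(\zeta,w)\mapsto(\lambda^{1/2}\zeta,\lambda w)$. It is a complex affine map $g$ with $r\circ g=\lambda(g)\,r$ for a constant $\lambda(g)>0$. On $\Hb$, the gauge $\|p\|=|w|$ satisfies $\|(gp)^{-1}(gp')\|=\lambda(g)\|p^{-1}p'\|$, and $g$ multiplies the Haar measure $dp$ by $\lambda(g)^{n-1}$.

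Let $B$ be an open Riemann surface and $\tilde B\to B$ a Galois covering whose group $G$ also acts on $\C^{n-1}$ by similarities. Set
\[ X=(\tilde B\times\C^{n-1})/G,\qquad \tilde M=\tilde B\times\Hb,\qquad M=\tilde M/G. \]
We write $\xi$ for a point of $\tilde B$ and $z$ for a local coordinate on it. We fix a conformal metric on $B$, and let $\Delta$ be its Laplacian, acting in the variable $\xi$ only. The Levi form of a function $u$ is denoted $\cL_u$.

\begin{defn}
A function $u$ has \emph{weight} $s\in\R$ if $u\circ g=\lambda(g)^su$ for all $g\in G$. The weight $s$ is \emph{admissible} on a compact set $K\subset M$ if there is a smooth function $u$ of weight $s$ on $\tilde M$ with $u>0$ and $\Delta u<0$ over $K$. We put
\[ s_K=\sup\{s>0: s\text{ is admissible}\},\quad t_K=\sup\{t>0: -t\text{ is admissible}\}, \]
with $\sup\emptyset=0$.
\end{defn}

It is enough to have $u$ near $K$. Passing to $u^\theta$ shows that if $s$ is admissible, so is $\theta s$ for $0<\theta\le 1$. Using a partition of unity, fix a smooth positive function $E$ of weight one on $\tilde B$. Then $r/E$ is a function on $X$.

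\begin{defn}\label{d:flat}
A smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$ is \emph{of flat type} if a neighborhood of $\overline\Omega$ can be identified with an open subset of some $X$ as above, so that a defining function of $\Omega$ agrees with $r/E$ to infinite order at every weakly pseudoconvex boundary point. These points then form a compact set $K\subset M$, called the \emph{weak set}.
\end{defn}

We use the following known description of the indices. Let $\mathcal N$ be the set of non-zero $(1,0)$-vectors in the kernel of the Levi form of $b\Omega$. A defining function $\rho$ determines the D'Angelo form $\omega_\rho$ and the hermitian form $\Theta_\rho=\bar\partial_b\omega_\rho$ on $\mathcal N$. In holomorphic coordinates, one of which, $w$, has $\rho_w\neq0$, they are given by \cite[\S3]{AY}
\begin{equation}\label{local}
\omega_\rho(Z)=Z\log\rho_{\bar w},\qquad \Theta_\rho(Z)=-\cL_{\log|\rho_w|}(Z).
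\end{equation}

\begin{prop}[\cite{L1,Y2}, {\cite[Theorem~2]{AY}}]\label{p:known}
For a smoothly bounded pseudoconvex domain $\Omega\Subset\C^n$,
\begin{align*}
\DF(\Omega)&=\sup\big\{\eta\in(0,1): \Theta_\rho>\tfrac\eta{1-\eta}|\omega_\rho|^2\text{ on }\mathcal N\text{ for some }\rho\big\},\\
S(\Omega)&=\inf\big\{\gamma>1: -\Theta_\rho>\tfrac\gamma{\gamma-1}|\omega_\rho|^2\text{ on }\mathcal N\text{ for some }\rho\big\}.
\end{align*}
\end{prop}

The statement in \cite{AY} assumes that some defining function has $\Theta_\rho>0$ on $\mathcal N$. In $\C^n$ one obtains this by multiplying $\rho$ by $e^{-C|\cdot|^2}$ with $C$ large.

\begin{cor}\label{c:indices}
Let $\Omega$ be of flat type with weak set $K$. Then $\DF(\Omega)=t_K/(1+t_K)$. Moreover $S(\Omega)=s_K/(s_K-1)$ if $s_K>1$, and $S(\Omega)=\infty$ otherwise.
\end{cor}

\begin{proof}
At points of $K$ the Levi kernel is spanned by $\partial_z$. Every defining function agrees there to infinite order with $e^fr$, where $e^f$ is smooth of weight $-1$, and every such $f$ occurs. Now $r$ vanishes on the curves $\tilde B\times\{p\}$, $p\in\Hb$, and $r_{\bar w}$ is constant. So \eqref{local} gives $\omega_\rho(\partial_z)=f_z$ and $\Theta_\rho(\partial_z)=-f_{z\bar z}$ on $K$. For $s,t>0$, the inequality $\Theta_\rho>t|\omega_\rho|^2$ therefore means $\Delta e^{tf}<0$, and $-\Theta_\rho>s|\omega_\rho|^2$ means $\Delta e^{-sf}<0$. These two functions have weights $-t$ and $s$. Apply Proposition~\ref{p:known}.
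\end{proof}

Arbitrarily large pieces of $M$ occur in weak sets.

\begin{lem}\label{l:closing}
Suppose that $B$ is a plane domain, and let $K_0\subset M$ be compact. Then $X$ is biholomorphic to $B\times\C^{n-1}\subset\C^n$, and there is a domain $\Omega\Subset X$ of flat type, contained in $\{r<0\}$, whose weak set contains $K_0$.
\end{lem}

\begin{proof}
The space $X$ is a holomorphic affine bundle over $B$. Holomorphic vector bundles on an open Riemann surface are trivial, and $H^1(B,\mathcal O)=0$ \cite[\S\S26, 30]{Fo}. Hence this bundle is trivial.

We may enlarge $K_0$ so that it is connected. Choose a smooth strictly plurisubharmonic exhaustion $\sigma$ of $X$ with $\sigma<0$ on $K_0$. Let $\Phi=e^{-1/\sigma}$ where $\sigma>0$, and $\Phi=0$ elsewhere. Where $\sigma>0$, the Levi form of $E\Phi$ is at least $E\Phi$ times
\[ \sigma^{-2}\cL_\sigma+\big(\tfrac12\sigma^{-4}-2\sigma^{-3}\big)|\partial\sigma|^2+\cL_{\log E}-|\partial\log E|^2 . \]
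The last two terms descend to $X$ and are bounded on $\{\sigma\le1\}$. So there is $\sigma_0>0$ such that $E\Phi$ is strictly plurisubharmonic where $0<\sigma\le\sigma_0$.

Put $\rho=r/E+A\Phi$. Take $A>0$ so large that $\rho>0$ on $\{\sigma=\sigma_0\}$. By Sard's theorem we may also take $A$ to be a regular value of $-r/(E\Phi)$ on $\{\sigma>0\}$. Then $\{\sigma<\sigma_0,\ \rho<0\}$ is relatively compact and has smooth boundary. Locally it is defined by the plurisubharmonic function $r+AE\Phi$, which is strictly plurisubharmonic where $\sigma>0$. Where $\sigma\le0$, the functions $\rho$ and $r/E$ agree to infinite order. Let $\Omega$ be the component whose boundary contains $K_0$.
\end{proof}

\section{Obstructions to admissibility}\label{s:obstructions}

\subsection{Weighted measures}
If a weight is not admissible, duality produces a measure that is subharmonic along the curves $\tilde B\times\{p\}$. We use the maximum principle to bound its mass on small balls of $\Hb$.

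\begin{prop}\label{p:comparison}
For every compact $K\subset M$ we have $t_K\le s_K+n-1$.
\end{prop}

\begin{proof}
Let $s>0$ and $t>s+n-1$. Suppose that $-t$ is admissible and $s$ is not. We derive a contradiction.

As $u$ runs over the smooth functions of weight $s$, the pairs $E^{-s}(u,-\Delta u)$ form a linear subspace of $C(K)\oplus C(K)$. This subspace misses the open cone of strictly positive pairs. By the Hahn--Banach theorem there are positive measures $\mu_0,\mu_1$ on $K$, not both zero, with
\[ \int E^{-s}\Delta u\,d\mu_1=\int E^{-s}u\,d\mu_0\qquad\text{for all such }u. \]
Taking $u=E^s$ shows that $\mu_1\ne0$. Let $\mu$ be $E^{-s}$ times the $G$-invariant lift of $\mu_1$ to $\tilde M$. Applying the identity to $u=\sum_g\lambda(g)^{-s}v\circ g$ gives
\begin{equation}\label{sub}
\int\Delta v\,d\mu\ge0\qquad\text{for all }0\le v\in C_c^\infty(\tilde M).
\end{equation}

Fix a smooth function $\theta:[0,\infty)\to[0,1]$ equal to $1$ near $0$ and supported in $[0,1]$. For $p\in\Hb$ and $\ell>0$, push the measure $\theta(\|p^{-1}p'\|/\ell)\,d\mu(\xi,p')$ forward to $\tilde B$. By \eqref{sub}, the result is the area form times a subharmonic function $F(\cdot,p,\ell)\ge0$. The function $F$ is jointly upper semicontinuous, being a decreasing limit of its smooth radial averages in $\xi$. It satisfies
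\[ F(g\xi,gp,\lambda(g)\ell)=\lambda(g)^{-s}F(\xi,p,\ell). \]
Since $K$ is compact, the sub-mean value inequality gives $F\le C_1E^{-s}$.

Let $U$ have weight $-t$, with $U>0$ and $\Delta U<0$ over a compact neighborhood $N$ of $K$. If $F(\xi,p,\ell)>0$, then some point $(\xi,p')$ with $\|p^{-1}p'\|\le\ell$ lies over $K$. So there is $\ell_0>0$ such that $F(\xi,p,\ell)>0$ and $\ell\le\ell_0E(\xi)$ force $(\xi,p)$ to lie over the interior of $N$. On the set
\[ \mathcal P=\{(\xi,p,\ell):(\xi,p)\text{ lies over }N,\ 0<\ell\le\ell_0E(\xi)\} \]
consider, for $\epsilon>0$, the function
\[ H=C_2\,\ell^{\,t-s}U+\epsilon\,\ell^{-s/2}U^{s/2t}. \]
Here $C_2$ is independent of $\epsilon$, and is chosen so that $F\le C_2\ell^{\,t-s}U$ at the points of $\mathcal P$ where $\ell=\ell_0E$. The function $H$ is strictly superharmonic in $\xi$ and transforms in the same way as $F$. Thus $F/H$ is upper semicontinuous on $\mathcal P/G\cong N\times(0,\ell_0]$, and it tends to $0$ uniformly as $\ell/E\to0$.

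If $\sup F/H=c>1$, then the supremum is attained at an interior point of $\mathcal P$. There the strictly subharmonic function $\xi\mapsto F-cH$ has a local maximum, which is impossible. So $F\le H$, and letting $\epsilon\to0$ we obtain $F\le C_2\ell^{\,t-s}U$ on $\mathcal P$.

Finally, $\int\theta(\|p^{-1}p'\|/\ell)\,dp=c_0\ell^{\,n-1}$ with $c_0>0$. For a compact set $B_0\subset\tilde B$ and small $\ell$, it follows that
\[ c_0\,\ell^{\,n-1}\mu(B_0\times\Hb)=\int_{B_0\times\Hb}F=O(\ell^{\,t-s}). \]
Since $t-s>n-1$, we get $\mu=0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
By Corollary~\ref{c:indices} we have $t_K>n$. Proposition~\ref{p:comparison} gives $s_K\ge t_K-(n-1)>1$, and we apply Corollary~\ref{c:indices} again.
\end{proof}

\subsection{Barriers}
A \emph{barrier} of weight $s$ is a smooth function $\varphi$ of weight $s$ on $\tilde M$, positive somewhere, such that $K_\varphi=\{\varphi\ge0\}/G$ is compact and $\Delta\varphi>0$ over $K_\varphi$.

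\begin{lem}\label{l:barrier}
Let $\varphi$ be a barrier of weight $s>0$.
\begin{enumerate}
\item[\rm (a)] If $K\supset K_\varphi$, then $s_K\le s$.
\item[\rm (b)] Let $s=1$, and let $\Omega$ be given by Lemma~\ref{l:closing} with $K_0\supset K_\varphi$. Then some non-empty open set disjoint from $\overline\Omega$ lies in every pseudoconvex neighborhood of $\overline\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $u$ shows $s$ to be admissible on $K$. The maximum $c$ of $\varphi/u$ on $K$ is positive, so it is attained in $\{\varphi>0\}$. At that point $\Delta\varphi\le c\Delta u<0$, a contradiction.

\smallskip
(b) Extend $\varphi$ to $\tilde B\times\C^{n-1}$ so that it does not depend on $\Im w$. The projection onto $\Hb$ along the $\Im w$-axis commutes with similarities, so the extension still has weight one. For $\epsilon\ge0$ the sets
\[ C_\epsilon=\{\varphi\ge0,\ 0\le r\le\epsilon\varphi\}/G\subset X \]
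are therefore well defined and compact, and $C_0=K_\varphi\subset\overline\Omega$.

Put $f=r-\epsilon\varphi$. On $C_\epsilon$, for small $\epsilon$, we have $f_w\neq0$, and the vector $Z=\partial_z-(f_z/f_w)\partial_w$ satisfies $Zf=0$ and $Z=\partial_z+O(\epsilon)$. As $\cL_r(Z)=0$, we get
\[ \cL_f(Z)=-\epsilon\,\varphi_{z\bar z}+O(\epsilon^2). \]
The estimates are uniform, by compactness. So there is $\epsilon_0>0$ such that $\cL_f(Z)<0$ on $C_\epsilon$ for $0<\epsilon\le\epsilon_0$.

Let $D\supset\overline\Omega$ be a pseudoconvex open set, and suppose that $C_{\epsilon_0}\not\subset D$. By compactness there is a smallest $\epsilon>0$ with $C_\epsilon\not\subset D$. At a point $o\in C_\epsilon\setminus D$ we have $r=\epsilon\varphi>0$, and $D$ contains the side $\{f<0\}$ near $o$. Since the Levi form of $f$ is negative on a complex tangent vector at $o$, the continuity principle gives $o\in D$. This is a contradiction. Hence $D$ contains the open set $\{0<r<\epsilon_0\varphi\}/G$, which is disjoint from $\overline\Omega$.
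\end{proof}

\section{Examples}\label{s:examples}

\subsection{The bundle}
Let $\Lambda=\Z[i]^{n-2}\times\Z\subset\Hb$ and $\delta(\zeta,w)=(2\zeta,4w)$, and let $G$ be the group of similarities that they generate. Put
\[ \Lambda_j=\delta^j\Lambda\delta^{-j}=2^j\Z[i]^{n-2}\times4^j\Z,\qquad G_0=\bigcup_{j\in\Z}\Lambda_j . \]
Each $g\in G$ is uniquely of the form $\tau\delta^N$ with $\tau\in G_0$ and $N\in\Z$, and then $\lambda(g)=4^N$. By \eqref{law}, the commutators of $\Lambda$ lie in $\{0\}\times4\Z\subset\Lambda_1$. So $\mathfrak A=\Lambda/\Lambda_1$ is an abelian group, of order $Q=4^{n-1}$. It is represented by the elements $\tau_1,\dots,\tau_Q$ of $\{0,1,i,1+i\}^{n-2}\times\{0,1,2,3\}$. We extend this list periodically, so that $\tau_{k+Q}=\tau_k$.

Fix $a>0$, and put
\[ L=\log4,\qquad h=\frac{\pi}{2a},\qquad I=(-h,h),\qquad \Sigma=\{z=x+iy:y\in I\}. \]
For an integer $\nu\ge1$, to be chosen later, divide $I$ into $\nu Q$ consecutive open intervals $J_1,\dots,J_{\nu Q}$ of equal length. Let $P\subset\Sigma$ be the set of points for which $x\in L\Z$ and $y$ is a division point. Then $B=(\Sigma\setminus P)/L\Z$ is an annulus with finitely many punctures, hence a plane domain.

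For each $g\in G$ take a copy $R_g$ of $([0,L]\times I)\setminus P$. For every $k$, glue the segment $\{L\}\times J_k$ of $R_g$ to the segment $\{0\}\times J_k$ of $R_{g\tau_k\delta}$. The result is a Riemann surface $\tilde B$. The group $G$ acts on it by $gR_{g'}=R_{gg'}$, with quotient $B$. It is connected, because the $\tau_k\delta$ generate $G$. Translating $R_g$ by $\log\lambda(g)$ defines a Galois covering
\[ z:\tilde B\to\Sigma\setminus P\quad\text{with group }G_0,\qquad z\circ g=z+\log\lambda(g). \]
In particular $e^{sx}$ has weight $s$. We take $\Delta=\partial_x^2+\partial_y^2$, and form $X$ and $M$ as in Section~\ref{s:flat}.

\subsection{Positive weights}
For positive weights the critical value is $a$, just as it would be without the translations.

\begin{prop}\label{p:positive}
For every $\nu$ and every compact $K\subset M$ we have $s_K\ge a$. For every $s>a$ there is a barrier of weight $s$.
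\end{prop}

\begin{proof}
For $0<s<a$, the function $e^{sx}\cos ay$ is positive and strictly superharmonic. This proves the first claim.

Let $s>a$. Choose $y_1$ with $\pi/2s<y_1<\min(h,\pi/s)$. Let $q$ be a smooth function on $I$ that equals $\cos sy-\cos sy_1$ for $|y|\le y_1$ and is negative elsewhere. For $|y|\le y_1$ we have
\[ \Delta(e^{sx}q(y))=-s^2\cos(sy_1)\,e^{sx}>0. \]
Let $\Pi\ge0$ be a function on $\C\setminus\{0\}$ that is smooth, has bounded support, and equals $-\log|z|$ near $0$. Its Laplacian is bounded. For small $\epsilon_1>0$, the function
\[ \phi=e^{sx}q(y)-\epsilon_1\sum_{z_0\in P}e^{s\Re z_0}\,\Pi(z-z_0) \]
therefore has weight $s$, is positive somewhere, and satisfies $\Delta\phi>0$ on $\{\phi\ge0\}$. This last set is compact in $B$.

It remains to cut off in $p$. Take a smooth $\beta\ge0$ on $\tilde B$ whose translates form a locally finite partition of unity, and put
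\[ W(\xi,p)=\sum_{g\in G}\lambda(g)^{-s}\beta(g\xi)\big(1+\|gp\|^2\big)^{s/2}. \]
This is a smooth positive function of weight $s$. As $p\to\infty$ we have $\|gp\|/\|p\|\to\lambda(g)$. Since $\sum_g\beta\circ g=1$ and $\sum_g\Delta(\beta\circ g)=0$, it follows that $W\sim\|p\|^s$ and $\Delta W=o(W)$, locally uniformly in $\xi$.

Set $\varphi=\phi-\epsilon_2W$. Then $K_\varphi$ is compact. Let $\xi$ range over a compact set that projects onto $\{\phi\ge0\}\subset B$. For each $\epsilon>0$ we have $|\Delta W|\le\epsilon W+C_\epsilon$ there. At the points where $\varphi\ge0$, this gives $\epsilon_2|\Delta W|\le\epsilon\phi+\epsilon_2C_\epsilon$. Choosing first $\epsilon$ and then $\epsilon_2$ small, we see that $\varphi$ is a barrier.
\end{proof}

\subsection{Equidistribution}
Let $v$ be harmonic on a half-strip $\Sigma\cap\{x>x_0\}$, with $|v|\le C\cos ay$. Separation of variables gives
\[ v=\sum_{l\ge1}c_l\,e^{-lax}\sin\big(la(y+h)\big). \]
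We write $\langle v\rangle$ for the first coefficient, so that
\[ \langle v\rangle=\frac{e^{ax}}h\int_Iv(x+iy)\cos ay\,dy\qquad(x>x_0). \]
We have $|\sin(la(y+h))|\le l\cos ay$ on $I$. So if $v\ge0$, then $|c_l|e^{-lax_0}\le l\,c_1e^{-ax_0}$, and hence
\begin{equation}\label{harnack}
v\le C_0\langle v\rangle\,e^{-ax}\cos ay\qquad\text{for }x\ge x_0+L/2,
\end{equation}
where $C_0=\sum_ll^2e^{-(l-1)aL/2}$.

The next lemma says that a dense row of punctures almost blocks every non-trivial Fourier mode.

\begin{lem}\label{l:fence}
For each $\epsilon>0$, the following holds for all large $\nu$. Let $\vartheta$ be a non-trivial character of $\mathfrak A$. Let $v^-$ and $v^+$ be complex harmonic functions on $(-L/2,0)\times I$ and $(0,\infty)\times I$, with $|v^\pm|\le e^{-ax}\cos ay$. Suppose that, for each $k$, the function $\vartheta(\tau_k)v^-$ continues harmonically across $\{0\}\times J_k$ as $v^+$. Then $|\langle v^+\rangle|\le\epsilon$.
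\end{lem}

\begin{proof}
Otherwise there are counterexamples $v^\pm_\nu$ along a sequence $\nu\to\infty$, with a fixed $\vartheta$. Away from the punctures, the functions $|v_\nu^-|^2$ and $|v_\nu^+|^2$ fit together to a smooth function whose Laplacian is $2|\nabla v_\nu^\pm|^2$. This function is bounded, so it extends subharmonically to $(-L/2,\infty)\times I$.

Testing against a cut-off function shows that $v_\nu^-$ is bounded in $H^1((-L/4,0)\times I')$ for each interval $I'\Subset I$. The trace map into $L^2(I')$ is compact, and the traces $v_\nu^-(iy)$ are uniformly bounded. Along a subsequence they therefore converge in $L^1(I)$.

Let $e_\nu$ be the step function equal to $\vartheta(\tau_k)$ on $J_k$. Its mean over any $Q$ consecutive intervals is zero, so $e_\nu\to0$ weak-$*$ in $L^\infty(I)$. Hence
\[ \langle v_\nu^+\rangle=\frac1h\int_Ie_\nu(y)\,v_\nu^-(iy)\cos ay\,dy\longrightarrow0, \]
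a contradiction.
\end{proof}

Let $0\le\psi\in C_c^\infty(\tilde B)$. The surface $\tilde B$ carries the bounded non-constant harmonic function $y$, so it has a Green function. Let $\Gamma$ be the Green potential of $\psi$, that is, the least non-negative solution of $-\Delta\Gamma=\psi$. The function $\sum_{\tau\in G_0}\psi\circ\tau$ comes from a compactly supported function on $\Sigma$, so it is at most $-\Delta(C\cos ay)$ for some $C$. Comparing Green potentials of finite partial sums with this supersolution gives
\begin{equation}\label{total}
\sum_{\tau\in G_0}\Gamma\circ\tau\le C\cos ay .
\end{equation}

Fix $j_0$ such that $x<j_0L$ on the support of $\psi$. For $j\ge j_0$ and a coset $\cc\in G_0/\Lambda_j$, let $\tilde B_\cc$ be the part over $\{x>jL\}$ of the union of the sheets $R_{\tau\delta^N}$ with $\tau\in\cc$ and $N\ge j$. The gluing rule reads
\begin{equation}\label{gluing}
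\tau\delta^N\cdot\tau_k\delta=\tau\,(\delta^N\tau_k\delta^{-N})\,\delta^{N+1},\qquad \delta^N\tau_k\delta^{-N}\in\Lambda_N .
\end{equation}
It shows that $\tilde B_\cc$ is open and closed in $z^{-1}\{x>jL\}$. Let $\Gamma_\cc$ be the sum of $\Gamma$ over the fibres of $z:\tilde B_\cc\to\Sigma$. By \eqref{total} and Harnack's theorem, $\Gamma_\cc$ is harmonic and at most $C\cos ay$. In particular it extends across the punctures to $\Sigma\cap\{x>jL\}$. Put $m(\cc)=\langle\Gamma_\cc\rangle$. By \eqref{total},
\begin{equation}\label{mass}
\sum_{\cc\in G_0/\Lambda_{j_0}}m(\cc)<\infty .
\end{equation}

\begin{lem}\label{l:equi}
Let $\kappa>1/Q$. For all large $\nu$, independently of $\psi$, we have $m(\cc')\le\kappa\,m(\cc)$ whenever $j\ge j_0$, $\cc\in G_0/\Lambda_j$, $\cc'\in G_0/\Lambda_{j+1}$ and $\cc'\subset\cc$.
\end{lem}

\begin{proof}
Write $\cc=\tau'\Lambda_j$. The cosets of $\Lambda_{j+1}$ in $\cc$ are $\cc_\alpha=\tau'\delta^j\alpha\,\delta^{-j}\Lambda_{j+1}$, for $\alpha\in\mathfrak A$. On $\{jL<x<(j+1)L\}$, let $v^-_\alpha$ be the sum of $\Gamma$ over the sheets $R_{\tau\delta^j}$ with $\tau\in\cc_\alpha$. On $\{x>(j+1)L\}$, let $v_\alpha^+=\Gamma_{\cc_\alpha}$. On either side these non-negative functions add up to $\Gamma_\cc$. By \eqref{gluing} and the normality of $\Lambda_{j+1}$ in $\Lambda_j$, the function $v_\alpha^-$ continues across $\{(j+1)L\}\times J_k$ as $v^+_{\alpha\tau_k}$.

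For a character $\vartheta$ of $\mathfrak A$, put $v_\vartheta^\pm=\sum_\alpha\vartheta(\alpha)v_\alpha^\pm$. Then $\vartheta(\tau_k)v_\vartheta^-$ continues across the same segment as $v_\vartheta^+$. By \eqref{harnack},
\[ |v_\vartheta^\pm|\le\Gamma_\cc\le C_0\,m(\cc)\,e^{-ax}\cos ay\qquad\text{for }x\ge(j+\tfrac12)L. \]
After a translation by $(j+1)L$ and a rescaling, Lemma~\ref{l:fence} gives $|\langle v_\vartheta^+\rangle|\le\epsilon C_0m(\cc)$ for $\vartheta\ne1$. For the trivial character, $\langle v_1^+\rangle=m(\cc)$. Fourier inversion on $\mathfrak A$ now yields $m(\cc_\alpha)\le(1/Q+\epsilon C_0)\,m(\cc)$. Take $\epsilon=(\kappa-1/Q)/C_0$.
\end{proof}

\subsection{Negative weights}

\begin{prop}\label{p:negative}
Let $0<t<a+n-1$. For all large $\nu$, the weight $-t$ is admissible on every compact set $K\subset M$.
\end{prop}

\begin{proof}
Choose $\kappa>1/Q=4^{-(n-1)}$ with $4^{t-a}\kappa<1$, and take $\nu$ as in Lemma~\ref{l:equi}. Given $K$, choose $0\le\psi\in C_c^\infty(\tilde B)$ and $\chi\in C_c^\infty(\Hb)$ with $0\le\chi\le1$, such that $\psi(\xi)\chi(p)>0$ on a set projecting onto $K$. With $\Gamma$ as above, define
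\begin{equation}\label{series}
U(\xi,p)=\sum_{g\in G}\lambda(g)^t\,\chi(gp)\,\Gamma(g\xi).
\end{equation}
Let $U_N$ be the part of the sum with $g=\tau\delta^N$, $\tau\in G_0$. We estimate it for $\xi\in R_e$ and arbitrary $p$.

For $N\le j_0$, the bound \eqref{total} gives $U_N\le C\,4^{tN}$.

Let $N>j_0$. The point $g\xi$ lies in $\tilde B_\cc$ for $\cc=\tau\Lambda_{N-1}$, and $x(g\xi)\ge NL$. By \eqref{harnack} and Lemma~\ref{l:equi},
\[ \Gamma(g\xi)\le C_0\,4^{-aN}m(\tau\Lambda_{N-1})\le C_0\,4^{-aN}\kappa^{N-1-j_0}\,m(\tau\Lambda_{j_0}). \]
Next, each coset of $\Lambda_{j_0}$ contains at most $C_3$ elements $\tau=(b,c)$ with $\chi(\tau\delta^Np)\ne0$, where $C_3$ depends only on $\chi$ and $j_0$. Indeed, within the coset, $b$ runs over a translate of $2^{j_0}\Z[i]^{n-2}$, and for each $b$ the number $c$ runs over a translate of $4^{j_0}\Z$. By \eqref{law}, the condition confines $b$ to a ball of fixed radius, and then confines $c$ to an interval of fixed length. Summing over the cosets and using \eqref{mass}, we obtain
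\[ U_N\le C\,(4^{t-a}\kappa)^N . \]

Thus $\sum_NU_N$ converges geometrically at both ends. Each $U_N$ is dominated termwise by $4^{tN}\sum_\tau\Gamma(\tau\delta^N\xi)$, which converges locally uniformly in $\xi$. A compact set $B_0\subset\tilde B$ meets only finitely many sheets, each a translate of $R_e$. So \eqref{series} converges uniformly on $B_0\times\Hb$, and $U$ has weight $-t$.

Over a relatively compact open subset of $\tilde B$, all but finitely many terms of \eqref{series} are harmonic in $\xi$. Hence $U$ and all its $\xi$-derivatives are continuous on $\tilde M$, and
\[ -\Delta U=\sum_g\lambda(g)^t\chi(gp)\psi(g\xi). \]
Over $K$ we therefore have $U>0$ and $\Delta U<0$.

To make $U$ smooth, split it near $K$ by a finite partition of unity subordinate to product charts of $M$, and mollify each piece in the variable $p$. The resulting functions of weight $-t$ converge to $U$ uniformly near $K$, together with their first two $\xi$-derivatives. So the two strict inequalities persist.
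\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:precise}]
Let $\epsilon>0$ be small. Choose $\nu$ by Proposition~\ref{p:negative}, with $t=a+n-1-\epsilon$. By Proposition~\ref{p:positive} there is a barrier of weight $a+\epsilon$, and, if $a<1$, also one of weight $1$. Let $K_0$ be the union of the corresponding compact sets $K_\varphi$. Let $\Omega$ be given by Lemma~\ref{l:closing}, and let $K\supset K_0$ be its weak set.

Proposition~\ref{p:positive} and Lemma~\ref{l:barrier}(a) give $a\le s_K\le a+\epsilon$. Propositions~\ref{p:negative} and~\ref{p:comparison} then give $|t_K-(a+n-1)|\le\epsilon$. For small $\epsilon$, parts (a) and (b) follow from Corollary~\ref{c:indices}. Part (c) is Lemma~\ref{l:barrier}(b).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} and Corollary~\ref{c:identity}]
For the theorem, apply Theorem~\ref{thm:precise} with $a<1$ close to $1$ and $\varepsilon$ small. For the corollary, take $a>1$. As $\varepsilon\to0$, the quantity $1/\DF+1/S$ tends to
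\[ 2+\frac1{a+n-1}-\frac1a, \]
and this tends to $1+1/n$ as $a\to1$.
\end{proof}

\end{document}
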